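\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,cite,geometry,enumerate}
\usepackage[unicode=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}

\begin{document}

\title[Products of simple groups with a Hadamard difference set]{Direct products of non-abelian simple groups which contain a Hadamard difference set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that non-trivial difference sets exist in finite groups with trivial solvable radical. For $n\geq 6$ and $k$ large, the direct power $A_n^k$ contains a Hadamard difference set if and only if $k$ is even. More generally, for any finite group $G$ and $k$ large, the group $G\times A_n^k$ contains one if and only if its order is a square.
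\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite group of order $v$. A subset $\Delta$ of size $\kappa$ is a \emph{$(v,\kappa,\ell)$-difference set} if each non-identity element of $\Gamma$ equals $xy^{-1}$ for exactly $\ell$ pairs $(x,y)\in\Delta\times\Delta$, and it is \emph{non-trivial} if $1<\kappa<v-1$. The translates of $\Delta$ are then the blocks of a symmetric design on which $\Gamma$ acts regularly, and all symmetric designs with a regular group of automorphisms arise in this way. We call $\Delta$ a \emph{Hadamard difference set} when
\begin{equation}\label{parameters}
(v,\kappa,\ell)=(4N^2,\,2N^2-N,\,N^2-N)
\end{equation}
for a positive integer $N$. The name comes from the fact that the incidence matrix of the design, written with entries $\pm1$, is a Hadamard matrix. See \cite[Chapter VI]{BJL} for an account of the theory.

The main existence problem is to decide which groups contain a non-trivial difference set. For the parameters (\ref{parameters}), the known results include the following.
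\begin{enumerate}[(1)]
\item There are abelian examples for all $N=2^a3^bm^2$. This is the outcome of \cite{Turyn,Xia,ADJS,Kraemer,WX,Chen}; see Proposition \ref{abelian} below.
\item There is a non-abelian example for $N=5$ \cite{Smith}.
\item The groups of order $256$ which contain an example have been determined \cite{ACD}.
\end{enumerate}
All of these groups are solvable. Insolvable groups do occur for other parameters, by the constructions of McFarland \cite{McFarland} and Dillon \cite{Dillon}, but those require a large elementary abelian normal subgroup. At the other extreme, it seems to be unknown whether any non-abelian simple group contains a non-trivial difference set. As far as we are aware, even the following weaker question has not been answered.

\begin{question}\label{question}
Can a finite group with trivial solvable radical contain a non-trivial difference set? In particular, can a direct power of a non-abelian simple group contain one?
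\end{question}

We shall answer both parts in the affirmative. In fact, every simple alternating group may be used.

\begin{thm}\label{thm1}
Let $n\geq5$, and let $k\geq 8$ be a multiple of $4$. Then $A_n^k$ contains a Hadamard difference set.
\end{thm}

By (\ref{parameters}), a group with a Hadamard difference set has square order. Our second theorem says that nothing else is required once the group has enough simple direct factors of a suitable kind.

\begin{thm}\label{thm2}
Let $T$ be one of the following simple groups:
\begin{enumerate}[$(a)$]
\item $A_n$ with $n\geq 6$;
\item $\PSL_2(q)$ with $q\equiv\pm1\pmod 8$, where $q^2-1$ is not divisible by the square of any prime $p\geq5$.
\end{enumerate}
For every finite group $G$, there is an integer $k_0=k_0(G,T)$ such that for all $k\geq k_0$, the group $G\times T^k$ contains a Hadamard difference set if and only if its order is a square.
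\end{thm}

The order of $A_n$ is not a square for $n\geq 3$, by Bertrand's postulate. Taking $G=1$ and $G=S\times S$, respectively, we obtain:

\begin{cor}\label{cor}
Let $n\geq 6$.
\begin{enumerate}[$(a)$]
\item For all sufficiently large $k$, the group $A_n^k$ contains a Hadamard difference set if and only if $k$ is even.
\item Every finite non-abelian simple group $S$ is a factor in some direct product of non-abelian simple groups which contains a Hadamard difference set.
\end{enumerate}
\end{cor}

Let us be clear about what is left open. We do not produce a difference set in a simple group. We also do not decide whether every non-abelian simple group has a direct power with a Hadamard difference set, nor whether $A_5^k$ has one for some $k\equiv2\pmod 4$. No attempt has been made to keep $k_0$ small.

The proofs are based on exact factorizations. We say that $\Gamma=H_1H_2\cdots H_s$ is an \emph{exact factorization} if the $H_i$ are subgroups and every element of $\Gamma$ is uniquely a product $h_1h_2\cdots h_s$ with $h_i\in H_i$. By a construction of Dillon, Hadamard difference sets in the factors yield one in $\Gamma$. A non-trivial factor of odd order never has such a set, and it has to be combined with a $2$-group which centralizes it. In a direct power, we take this $2$-group from other coordinates, on which the factorization is run in the opposite order. Together with the abelian examples in (1), this proves Theorem \ref{thm1}.

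Theorem \ref{thm2} involves values of $N$ which are not covered by (1), so it needs a second construction, which we carry out in direct powers of the dihedral group of order $8$. It assigns a group ring element to each character of a central elementary abelian subgroup. This scheme goes back to \cite{McFarland,Dillon}, and it was developed into the building sets of \cite{DJ} and the signature sets of \cite{ACD}. The use of anticommuting elements to cancel cross terms is familiar from the asymptotic existence theory of Hadamard matrices; see \cite{Craigen,dLS}.

\section{Preliminaries}

All groups are finite. We write $C_n$ for the cyclic group of order $n$ and $D_8$ for the dihedral group of order $8$. For a group $\Gamma$, let $\Sigma_\Gamma\in\bZ[\Gamma]$ be the sum of its elements, and let $X\mapsto X^*$ be the linear extension of inversion to $\bZ[\Gamma]$. We call $X\in\bZ[\Gamma]$ \emph{ternary} if all of its coefficients lie in $\{0,\pm1\}$, and \emph{binary} if they all lie in $\{\pm1\}$.

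\begin{definition}
A group $\Gamma$ is \emph{Hadamard} if there is a binary element $f\in\bZ[\Gamma]$ such that $ff^*\in\bZ$. Comparing coefficients of the identity then gives $ff^*=|\Gamma|$.
\end{definition}

Writing $f=\Sigma_\Gamma-2\sum_{x\in\Delta}x$, and replacing $f$ by $-f$ if necessary, one obtains the standard fact that a non-trivial group is Hadamard if and only if it contains a Hadamard difference set. The trivial group and both groups of order $4$ are Hadamard.

The next proposition is due to Menon \cite{Menon} for direct products and to Dillon in general (see \cite{ACD}).

\begin{prop}\label{product}
If $\Gamma=H_1\cdots H_s$ is an exact factorization in which each $H_i$ is Hadamard, then $\Gamma$ is Hadamard.
\end{prop}
\begin{proof}
Let $f_i\in\bZ[H_i]$ be binary with $f_if_i^*=|H_i|$. The element $f=f_1\cdots f_s$ is binary by exactness, and $ff^*=f_1\cdots f_sf_s^*\cdots f_1^*=|\Gamma|$.
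\end{proof}

We shall use two simple operations on exact factorizations. By taking inverses, an exact factorization may be reversed. Also, exact factorizations $\Gamma=H_1\cdots H_s$ and $\Gamma'=H_1'\cdots H_s'$, where trivial factors are allowed, give an exact factorization
\[\Gamma\times\Gamma'=(H_1\times H_1')\cdots(H_s\times H_s').\]

The following is the only existence theorem for difference sets that our proofs take from the literature. Its last case was settled by Chen \cite{Chen}; see also \cite[Chapter VI]{BJL}.

\begin{prop}\label{abelian}
Let $Q$ be an abelian group of order $2^{2d+2}$ and exponent at most $2^{d+2}$, where $d\geq0$. Then
\[Q\times C_{3^{b_1}}^2\times\cdots\times C_{3^{b_r}}^2\times C_{p_1}^4\times\cdots\times C_{p_s}^4\]
is Hadamard for all $r,s\geq0$, all positive integers $b_1,\dots,b_r$, and all odd primes $p_1,\dots,p_s$, not necessarily distinct.
\end{prop}

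\begin{definition}
A group is \emph{basic} if it is abelian and its Sylow $p$-subgroup is elementary abelian for every prime $p\geq5$.
\end{definition}

\begin{cor}\label{basic}
If $W$ is a non-trivial abelian $2$-group and $H$ is basic, then $W^2\times H^{4a}$ is Hadamard for all $a\geq0$.
\end{cor}
\begin{proof}
The Sylow $2$-subgroup is the direct square of a non-trivial abelian group, so it satisfies the condition on $Q$ in Proposition \ref{abelian}. The odd part has the required shape because $H$ is basic.
\end{proof}

It is important here that $W$ need not grow with $a$. Next, we factorize the simple groups in question. We follow the stabilizer chain method, which is standard in the study of logarithmic signatures \cite{GRS}. Namely, suppose that $\Gamma$ acts on a set $\Omega$, that $x\in\Omega$, and that $H,K$ are subgroups for which $(h,k)\mapsto hk(x)$ is a bijection $H\times K\longrightarrow\Omega$. Then $\Gamma=HK\Gamma_x$ is an exact factorization.

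\begin{prop}\label{alternating}
For $n\geq5$, there is an exact factorization $A_n=O_nW_nA_{n-1}$, where $O_n$ is a basic group of odd order, and $W_n$ is an elementary abelian $2$-group which is trivial exactly when $n$ is odd.
\end{prop}
\begin{proof}
First, let $n\not\equiv2\pmod4$. Take the abelian group of order $n$ and squarefree exponent, acting regularly on $\{1,\dots,n\}$. Its involutions, if any, are products of $n/2$ transpositions, so it lies in $A_n$. We let $O_n$ be its odd part and $W_n$ its Sylow $2$-subgroup.

Now, let $n\equiv2\pmod 4$. Take $O_n$ to be the abelian group of order $n/2$ and squarefree exponent, acting with two regular orbits. Let $W_n$ be generated by a double transposition which sends $n$ to a point in the other orbit.

In both cases, each point is the image of $n$ under a unique product $hk$ with $h\in O_n$ and $k\in W_n$.
\end{proof}

Let us also write $A_4=O_4W_4$ with $O_4\simeq C_3$ and $W_4\simeq C_2^2$. By induction, we have the exact factorization
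\begin{equation}\label{chain}
A_n=(O_nW_n)(O_{n-1}W_{n-1})\cdots(O_4W_4).
\end{equation}

\begin{prop}\label{two factorizations}
Let $T$ be one of the groups in Theorem \ref{thm2}. Then $T$ has
\begin{enumerate}[$(a)$]
\item an exact factorization into basic subgroups, the first of which is a non-trivial $2$-group;
\item an exact factorization in which one factor is isomorphic to $D_8$ and the others are basic.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T=\PSL_2(q)$, acting on the projective line; for the subgroups used below, see \cite[Kapitel II, \S8]{Huppert}. There is a cyclic subgroup $S$ of order $(q+1)/2$ with two regular orbits. Choose points $x$ and $y$ in different orbits. Their pointwise stabilizer $C$ is cyclic of order $(q-1)/2$, and there is an involution $\tau$ which swaps $x,y$ and inverts $C$. Moreover, we have $T_x=U\rtimes C$ with $U$ elementary abelian of order $q$. The groups $S,C,U$ are basic by our hypothesis on $q$.

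If $q\equiv 1\pmod 8$, then we use the exact factorizations
\[T=S\langle\tau\rangle UC\quad\mbox{and}\quad T=S\,(\langle\tau\rangle C)\,U.\]
Splitting $C$ into its odd part and its Sylow $2$-subgroup, and then reversing the first factorization, we get (a). If $q\equiv-1\pmod 8$, then the normalizer $N_T(S)$ is dihedral of order $q+1$, which is coprime to $|T_x|$. Hence $T=N_T(S)\,CU$ is exact, and we get (a) by writing $N_T(S)=\langle\sigma\rangle S$ for an involution $\sigma\notin S$.

In either case, we have found an exact factorization in which one factor is dihedral of order divisible by $8$ and the others are basic. That factor is an exact product of its odd part, which is basic, and a dihedral $2$-group. A dihedral group of order $2^e\geq16$ is in turn an exact product of a dihedral subgroup of order $2^{e-1}$ and a subgroup of order $2$. This proves (b).

Finally, let $T=A_n$ with $n\geq6$. Reversing (\ref{chain}) gives (a). For (b), apply Proposition \ref{alternating} repeatedly until $A_6$ is reached, and note that $A_6\simeq\PSL_2(9)$ was treated above.
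\end{proof}

In the rest of this section, we set up notation for direct powers of
\[D_8=\langle r,t\mid r^4=t^2=(rt)^2=1\rangle.\]
Let $P=D_8^j$, and let $r_i,t_i$ be the generators in the $i$th coordinate. The center $Z$ of $P$ is elementary abelian with basis $z_i=r_i^2$ for $1\leq i\leq j$. Let $\widehat Z$ be its character group. The \emph{weight} of $\lambda\in\widehat Z$ is the number of indices $i$ with $\lambda(z_i)=-1$. The elements $e_\lambda=\sum_{z\in Z}\lambda(z)z$ satisfy
\begin{equation}\label{idempotents}
e_\lambda^*=e_\lambda,\quad e_\lambda^2=|Z|e_\lambda,\quad e_\lambda e_\mu=0\ \mbox{ for }\lambda\neq\mu,\quad \sum_{\lambda\in\widehat Z}e_\lambda=|Z|.
\end{equation}
In the group ring of any group having $P$ as a direct factor, let us write $X\equiv_\lambda Y$ to mean $e_\lambda X=e_\lambda Y$. Since $e_\lambda$ is central, this relation respects sums, products, and the map $*$. We have $z\equiv_\lambda\lambda(z)$ for $z\in Z$. By (\ref{idempotents}), if $X\equiv_\lambda Y$ for every $\lambda$, then $X=Y$.

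The following is the usual Jordan--Wigner construction.

\begin{prop}\label{clifford}
Let $\lambda\in\widehat Z$ have weight at least $c$. There are elements $\alpha_1,\dots,\alpha_c$ and $\beta_1,\dots,\beta_c$ of $P$, lying in $2c$ distinct cosets of $Z$, such that
\[\alpha_i^2=1,\quad\alpha_i^*=\alpha_i,\quad\beta_i^2\equiv_\lambda-1,\quad\beta_i^*\equiv_\lambda-\beta_i,\]
and $xy\equiv_\lambda-yx$ for any two distinct elements $x,y$ among them.
\end{prop}
\begin{proof}
After renumbering, we may assume that $\lambda(z_i)=-1$ for $1\leq i\leq c$. Put
\[\alpha_i=(r_1t_1)\cdots(r_{i-1}t_{i-1})\,t_i,\quad\beta_i=(r_1t_1)\cdots(r_{i-1}t_{i-1})\,r_i.\]
Then $\alpha_i^2=1$ and $\beta_i^2=z_i$. The commutator of any two of $r,t,rt$ equals $r^2$. Hence, the commutator of two distinct elements in our list is $z_i$, where $i$ is the minimum of their indices. In particular, they lie in different cosets of $Z$.
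\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $T=A_n$ with $n\geq5$, and write $k=4a+4b$ with $a,b\geq1$. In (\ref{chain}), the factors $W_i$ with $i$ odd are trivial. Omitting them, and adding a trivial factor at the front when $n$ is even, we obtain an exact factorization
\begin{equation}\label{forward}
T=(X_1Y_1V_1)(X_2Y_2V_2)\cdots(X_sY_sV_s),
\end{equation}
where the $X_i,Y_i$ are basic and the $V_i$ are non-trivial elementary abelian $2$-groups. Its reverse is
\begin{equation}\label{backward}
T=(V_sY_sX_s)\cdots(V_2Y_2X_2)(V_1Y_1X_1).
\end{equation}
We use (\ref{forward}) on the first $4a$ coordinates and (\ref{backward}) on the last $4b$ coordinates. By dividing each of these two sets of coordinates into halves, write
\[V_i^{4a}=I_i\times I_i',\quad V_i^{4b}=J_i\times J_i',\]
where $I_i\simeq I_i'\simeq V_i^{2a}$ and $J_i\simeq J_i'\simeq V_i^{2b}$. Put $\bar\imath=s+1-i$. Then
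\[T^{4a}\times T^{4b}=\prod_{i=1}^s\,(X_i^{4a}\times J_{\bar\imath})\,(Y_i^{4a}\times J'_{\bar\imath})\,(I_i\times Y_{\bar\imath}^{4b})\,(I_i'\times X_{\bar\imath}^{4b}),\]
with the product taken in increasing order of $i$, is an exact factorization. Indeed, the first components give a refinement of the $4a$th direct power of (\ref{forward}), and the second components give a refinement of the $4b$th direct power of (\ref{backward}).

Each of the $4s$ factors is Hadamard by Corollary \ref{basic}. It follows from Proposition \ref{product} that $T^k$ is Hadamard.

\begin{remark}
There are much smaller examples for the first part of Question \ref{question}. The group of order $100$ in \cite{Smith} is $H=C_5^2\rtimes C_4$, where $C_4$ acts faithfully by scalars. It embeds in $\AGL_1(5)^2$, which has the exact factorization $H\,(C_4\times1)$. Since $S_5=\AGL_1(5)S_3$ is exact, so is
\[S_5\times S_5=H\,(C_4\times1)\,(S_3\times S_3).\]
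The elements $(x,1),(1,x),(x,x)$ with $x\neq1$ form a $(36,15,6)$-difference set in $S_3\times S_3$. Thus, the group $S_5\times S_5$ is Hadamard by Proposition \ref{product}.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

Only the sufficiency of the condition needs proof. We shall deduce it from the four statements below.
\begin{enumerate}[(1)]
\item For every positive integer $m$, there exist a group $K=D_8^{d}\times C_2^i$ with $d\geq2$ and a ternary element $F\in\bZ[K]$ such that $FF^*=4^dm^2$.
\item If $G$ has square order, then $G\times D_8^j\times C_2^i$ is Hadamard for some $i,j$.
\item If $G$ has square order, then $G\times D_8^j$ is Hadamard for all sufficiently large even $j$.
\item Let $T=H_0H_1\cdots H_s$ be as in Proposition \ref{two factorizations}(a), and let $L$ be a group such that $L\times H_0^{2c}$ is Hadamard for some $c\geq1$. Then $L\times T^k$ is Hadamard for every multiple $k\geq8(s+c)$ of $4$.
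\end{enumerate}

\begin{proof}[Proof of $(1)$]
Choose $b\geq1$ with $2^b\geq m$, and put $d=2m^2b$. Let $P=D_8^d$, with center $Z$. Divide the coordinates into $b$ sets of size $2m^2$, and let $\Lambda$ be the group of those $\lambda\in\widehat Z$ for which $i\mapsto\lambda(z_i)$ is constant on each of the sets. Then $|\Lambda|=2^b$, and every non-trivial element of $\Lambda$ has weight at least $2m^2$. So each coset of $\Lambda$ contains at most one character of weight less than $m^2$. We may therefore choose a transversal $\mathcal R$ for $\Lambda$ in $\widehat Z$ which contains all such characters.

Let $Z_0$ be the common kernel of the characters in $\Lambda$, which has index $2^b$ in $Z$. Let $Y\subseteq Z$ be a union of $m$ cosets of $Z_0$, and put
\[S_\mu=\sum_{z\in Y}\mu(z)z\quad\mbox{for }\mu\in\mathcal R.\]
If $\lambda\notin\mu\Lambda$, then $\lambda\mu$ is non-trivial on $Z_0$, whence $S_\mu\equiv_\lambda0$. If $\lambda\in\mu\Lambda$, then $\lambda\mu$ is constant on the cosets of $Z_0$, whence
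\[S_\mu\equiv_\lambda|Z_0|s_\lambda\quad\mbox{for an integer $s_\lambda$ with }|s_\lambda|\leq m.\]
Note that $s_\mu=m$ for $\mu\in\mathcal R$. Put $c_\lambda=m^2-s_\lambda^2$. Every $\lambda\notin\mathcal R$ has weight at least $m^2\geq c_\lambda$, so Proposition \ref{clifford} allows us to define $B_\lambda=\beta_1+\cdots+\beta_{c_\lambda}$. For $\lambda\in\mathcal R$, put $B_\lambda=0$. In all cases, we have
\[B_\lambda^*\equiv_\lambda-B_\lambda,\quad B_\lambda^2\equiv_\lambda-c_\lambda.\]

Let $E_1=C_2^{2b}$. It is Hadamard, so there is a binary element $u=u^*\in\bZ[E_1]$ with $u^2=4^b$. Let $E_2=C_2^d$, and list its elements as $x_\lambda$ for $\lambda\in\widehat Z$. In the group ring of $K=P\times E_1\times E_2$, define
\[F=\sum_{\mu\in\mathcal R}x_\mu uS_\mu+\sum_{\lambda\notin\mathcal R}x_\lambda e_\lambda B_\lambda.\]
The summands are ternary and are supported on distinct cosets of $P\times E_1$. Hence $F$ is ternary. For $\mu\in\mathcal R$ and $\lambda\in\mu\Lambda$, we have
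\[F\equiv_\lambda|Z_0|s_\lambda x_\mu u+|Z|x_\lambda B_\lambda,\quad F^*\equiv_\lambda|Z_0|s_\lambda x_\mu u-|Z|x_\lambda B_\lambda.\]
Since $x_\mu u$ and $x_\lambda$ are central, we obtain
\[FF^*\equiv_\lambda4^b|Z_0|^2s_\lambda^2+|Z|^2c_\lambda=|Z|^2m^2.\]
This holds for all $\lambda$, and so $FF^*=4^dm^2$.
\end{proof}

\begin{proof}[Proof of $(2)$]
Let $m^2$ be the odd part of $|G|$. Take $K,F,d$ as in (1), and put $w=4^dm^2$. Note that the support of $F$ has exactly $w$ elements. We now let $P=D_8^j$ be a new group, with center $Z$, and put
\[M=2^jw/|G|.\]
We fix $j$ so large that the power $M$ of $2$ satisfies
\begin{equation}\label{large}
M\geq 4^d\quad\mbox{and}\quad M>w^2\big((j+1)^w+w|G|^2\big).
\end{equation}
Call $\lambda\in\widehat Z$ \emph{light} if its weight is less than $w$, and \emph{heavy} otherwise. The number $n_1$ of light characters is at most $(j+1)^w$. The construction has four steps.

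\medskip
\noindent(i) \emph{Three types of blocks.}

To each $\lambda\in\widehat Z$ we shall attach a \emph{block} in $\bZ[G\times K\times P]$. It has the form
\[R_\lambda=gX_1+\cdots+gX_l\quad\mbox{with }g\in G,\]
and the summands $gX_i$ are called its \emph{pieces}. The list $X_1,\dots,X_l$ is of one of the following types:
\begin{enumerate}[(I)]
\item the single element $F$;
\item $\alpha_1,\ \alpha_2,\ \dots,\ \alpha_w$;
\item $(h+h^{-1})\alpha_1,\ (h-h^{-1})\beta_1,\ \alpha_2,\ \dots,\ \alpha_{w-3}$, where $1\neq h\in G$ has odd order.
\end{enumerate}
Types (II) and (III) are only used when $\lambda$ is heavy, and the $\alpha_i,\beta_i$ are then those given by Proposition \ref{clifford} for $\lambda$.

In types (II) and (III), we have $X_i^*\equiv_\lambda X_i$, and $X_iX_{i'}\equiv_\lambda-X_{i'}X_i$ for $i\neq i'$. We also have $\sum_iX_i^2\equiv_\lambda w$, where for type (III) we use
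\[(h+h^{-1})^2-(h-h^{-1})^2=4.\]
It follows that for any elements $y_1,\dots,y_l$ of an elementary abelian $2$-group $E$,
\begin{equation}\label{robust}
\Big(\sum_{i=1}^ly_igX_i\Big)\Big(\sum_{i=1}^ly_igX_i\Big)^*\equiv_\lambda w
\end{equation}
holds in $\bZ[G\times K\times P\times E]$. This is true in type (I) as well, because $FF^*=w$.

In every type, the pieces are ternary with disjoint supports, and the support of the block consists of $w$ elements in distinct cosets of $Z$. Let us define the \emph{profile} of a block to be the sum in $\bZ[G]$ of the $G$-components of these $w$ elements. It equals
\[\begin{cases}wg&\mbox{in types (I) and (II)},\\ wg+2g(h+h^{-1}-2)&\mbox{in type (III)}.\end{cases}\]

\medskip
\noindent(ii) \emph{Choosing the blocks so that the profiles add up to $M\Sigma_G$.}

Let $\mathfrak a$ be the additive subgroup of $\bZ[G]$ generated by the elements $g(h+h^{-1}-2)$, where $g\in G$ and $1\neq h\in G$ has odd order. It is a two-sided ideal, because the set of such $h$ is closed under conjugation. For each such $h$ we have $(h-1)^2\in\mathfrak a$, so that $h^i\equiv1+i(h-1)\pmod{\mathfrak a}$. For any odd prime $p$, this gives
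\[1+h+\cdots+h^{p-1}\equiv p\Big(1+\frac{p-1}{2}(h-1)\Big)\pmod{\mathfrak a}.\]
Let $S$ be a Sylow $p$-subgroup of $G$, of order $p^e$ say. Using a composition series of $S$, we may write $\Sigma_S$ as a product of $e$ sums of the form on the left. Since $\Sigma_G\in\bZ[G]\Sigma_S$, the image of $\Sigma_G$ in $\bZ[G]/\mathfrak a$ is divisible by $p^e$. This holds for every odd prime $p$, so the image is divisible by $m^2$. As $4^d$ divides $M$, we deduce that
\[M\Sigma_G\in2\mathfrak a+w\bZ[G].\]
Thus, there are integers $0\leq c_{g,h}<w$ such that
\[M\Sigma_G\equiv\sum_{g,h}c_{g,h}\cdot2g(h+h^{-1}-2)\pmod{w\bZ[G]}.\]

Put $n_3=\sum_{g,h}c_{g,h}$, which is at most $w|G|^2$. By (\ref{large}), we have
\begin{equation}\label{few}
w^2(n_1+n_3)<M.
\end{equation}
In particular $n_1+n_3<2^j$, so we can pick $n_3$ heavy characters and attach blocks of type (III) to them, with each pair $(g,h)$ used $c_{g,h}$ times. The sum $\Pi$ of their profiles is congruent to $M\Sigma_G$ modulo $w\bZ[G]$, and its coefficients are at most $wn_3<M$. Hence
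\[M\Sigma_G-\Pi=w\sum_{g\in G}d_gg\]
for some integers $d_g\geq0$. Summing coefficients shows that $\sum_gd_g=2^j-n_3$, which is the number of remaining characters. To these we attach blocks of type (I) if they are light, and of type (II) if they are heavy, with each $g$ used $d_g$ times in total. The profiles of the blocks $R_\lambda$ now add up to $M\Sigma_G$.

\medskip
\noindent(iii) \emph{Separating the pieces.}

Let $\mathcal V$ be a transversal for $Z$ in $K\times P$, and put $\Omega=G\times K\times(P/Z)$. Consider the pieces of all the translates $vR_\lambda$, for $v\in\mathcal V$ and $\lambda\in\widehat Z$. Pieces belonging to different pairs $(\lambda,v)$ are regarded as distinct. We say that a piece \emph{covers} the points in the image of its support in $\Omega$.

Let $\omega\in\Omega$ have $G$-component $g$. An element in the support of $R_\lambda$ is moved onto $\omega$ by exactly one $v\in\mathcal V$ if its $G$-component is $g$, and by none otherwise. It follows from (ii) that $\omega$ is covered by exactly $M$ pieces.

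Let $E$ be an elementary abelian group of order $M$. We claim that the pieces can be colored by the elements of $E$ in such a way that each point is covered by exactly one piece of each color. Call a piece \emph{large} if it covers more than one point. Large pieces only come from blocks of types (I) and (III), so by the count above, each point is covered by at most $w(n_1+n_3)$ of them. Since a piece covers at most $w$ points, it shares a point with at most $w^2(n_1+n_3)$ large pieces. By (\ref{few}), we may color the large pieces one at a time so that any two which share a point get different colors. At each point, the number of uncolored pieces covering it then equals the number of colors not yet used there. These pieces cover no other point, so we may give them the missing colors. This proves the claim.

\medskip
\noindent(iv) \emph{Assembling the binary element.}

Let $R_{\lambda,v}$ be obtained from $vR_\lambda$ by multiplying each piece by its color. By (\ref{robust}), we have
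\begin{equation}\label{flat}
R_{\lambda,v}R_{\lambda,v}^*\equiv_\lambda w.
\end{equation}
By (iii), the supports of the ternary elements $R_{\lambda,v}$ are disjoint, and together they form a transversal for $Z$ in $G\times K\times P\times E$.

Since $|\mathcal V|$ is a power of $2$, there is an elementary abelian $2$-group $E'$ of order $|\mathcal V|$. List its characters as $\chi_v$ for $v\in\mathcal V$, and put $e_v'=\sum_{y\in E'}\chi_v(y)y$. These elements satisfy the analogue of (\ref{idempotents}). In the group ring of
\[\Gamma=G\times K\times P\times E\times E',\]
consider the element
\[f=\sum_{\lambda\in\widehat Z}\,\sum_{v\in\mathcal V}R_{\lambda,v}\,e_\lambda e_v'.\]
Each $e_\lambda e_v'$ is a binary element of $\bZ[Z\times E']$, so $f$ is binary. Using (\ref{idempotents}) and (\ref{flat}), we find that
\[ff^*=|Z||E'|\sum_{\lambda,v}R_{\lambda,v}R_{\lambda,v}^*\,e_\lambda e_v'=w|Z||E'|\sum_{\lambda,v}e_\lambda e_v'=w|Z|^2|E'|^2.\]
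Hence $\Gamma$ is Hadamard, and it has the required form.
\end{proof}

\begin{proof}[Proof of $(3)$]
Let $G\times D_8^j\times C_2^i$ be as in (2). The group $D_8\times C_2$ is an exact product of the subgroups $\langle r\rangle\times1$ and $\langle t\rangle\times C_2$ of order $4$, so it is Hadamard. After taking a direct product with it if necessary, we may assume that $j$ is even. Then $i$ is also even, because a Hadamard group has square order.

Let $j'\geq i$ be even. We have the exact factorization $D_8=V\langle t\rangle$, where $V=\langle r^2,rt\rangle\simeq C_2^2$, and hence the exact factorization
\[G\times D_8^j\times D_8^{j'}=(G\times D_8^j\times V^{j'})\,(1\times1\times\langle t\rangle^{j'}).\]
The first factor is the direct product of $G\times D_8^j\times C_2^i$ with copies of $C_2^2$, and the second is a direct power of $C_2^2$. So $G\times D_8^{j+j'}$ is Hadamard by Proposition \ref{product}.
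\end{proof}

\begin{proof}[Proof of $(4)$]
Write $k=4a+4b$ with $a,b\geq s+c$. By grouping coordinates, we may write
\[H_0^{4a}=I_0\times I_1\times\cdots\times I_s,\quad H_0^{4b}=J_0\times J_1\times\cdots\times J_s,\]
where $I_i\simeq J_i\simeq H_0^2$ for $1\leq i\leq s$, while $I_0\simeq H_0^{4a-2s}$ and $J_0\simeq H_0^{4b-2s}$. We use the given factorization of $T$ on the first $4a$ coordinates and its reverse on the last $4b$. This shows that $L\times T^{4a}\times T^{4b}$ is exactly factorized by the following subgroups, in the order listed:
\begin{align*}
&L\times I_0\times1,\\
&1\times I_i\times H_i^{4b}\quad\mbox{for }i=s,s-1,\dots,1,\\
&1\times H_i^{4a}\times J_i\quad\mbox{for }i=1,2,\dots,s,\\
&1\times1\times J_0.
\end{align*}
The groups in the two middle rows are Hadamard by Corollary \ref{basic}, and so is $H_0^2$. The first group is the direct product of $L\times H_0^{2c}$ with copies of $H_0^2$, and the last is a direct power of $H_0^2$. The claim now follows from Proposition \ref{product}.
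\end{proof}

It remains to put these statements together. Let $T=H_0H_1\cdots H_s$ and $T=K_1\cdots K_c$ be the factorizations in parts (a) and (b) of Proposition \ref{two factorizations}, with $K_l\simeq D_8$ say.

Suppose first that $G$ has square order. By (3), there exists $a\geq1$ such that $G\times K_l^{4a}$ is Hadamard. Put $L=G\times T^{4a}$. Regarding $H_0^{2c}$ as a product of $c$ copies of $H_0^2$, we obtain an exact factorization of $L\times H_0^{2c}$ whose $i$th factor is isomorphic to
\[\begin{cases}K_i^{4a}\times H_0^2&\mbox{when }i\neq l,\\ G\times K_l^{4a}\times H_0^2&\mbox{when }i=l.\end{cases}\]
These groups are Hadamard by Corollary \ref{basic} and the choice of $a$. So $L\times H_0^{2c}$ is Hadamard, and by (4), so is $G\times T^k$ for every sufficiently large multiple $k$ of $4$.

Now, let $G$ be arbitrary. Whether $|G\times T^k|$ is a square depends only on the residue $e\in\{0,1,2,3\}$ of $k$ modulo $4$. For each $e$ such that $G\times T^e$ has square order, the previous paragraph applied to $G\times T^e$ shows that $G\times T^k$ is Hadamard for all sufficiently large $k\equiv e\pmod4$. Theorem \ref{thm2} follows.

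\end{document}
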